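# Efficient inference in envelope models with many responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Envelope models promise large reductions in the standard errors of multivariate regression coefficients, but the variance formula behind this promise holds the number of responses $r$ fixed. We determine the smallest attainable asymptotic variance for a coefficient when $r$ grows in proportion to the sample size $n$. No sparsity is assumed, and $r$ may exceed $n$. The bound equals the classical envelope variance when $r/n\to0$. Otherwise it typically lies strictly between the envelope and least squares variances, so that no procedure can deliver the classical standard errors. We construct an estimator that attains the bound without Grassmann optimization. Its confidence intervals are uniformly asymptotically valid, including at degenerate parameters, and are asymptotically never longer than those from least squares. The results cover response envelopes, partial envelopes and envelopes with linearly constrained coefficients.

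## 1 Introduction

We work with the normal multivariate regression
$$Y_i=\beta_0+\beta X_i+\varepsilon_i,\qquad i=1,\dots,N,\tag{1.1}$$
where $Y_i\in\mathbb R^r$, the $X_i\in\mathbb R^p$ are fixed, and the errors are independent $N(0,\Sigma)$. The envelope is the smallest reducing subspace of $\Sigma$ containing $\mathrm{span}(\beta)$. If it has dimension $u$ and semi-orthogonal basis $\Gamma$, with orthogonal completion $\Gamma_0$, then
$$\beta=\Gamma\eta,\qquad \Sigma=\Gamma\Omega\Gamma^T+\Gamma_0\Omega_0\Gamma_0^T.\tag{1.2}$$
Cook, Li and Chiaromonte (2010) found the asymptotic variance of the maximum likelihood estimator under (1.2), and Su and Cook (2011) allowed for nuisance predictors. Cook, Forzani and Liu (2021) extended the theory to constrained models, in which $\beta=U\alpha$ for a known $U$.

All of these variances are derived with $r$ fixed. Yet the case for dimension reduction is strongest when there are many responses. We ask how much of the promised precision is then available, and how it can be obtained.

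**Example 1.** Take $p=u=1$, a standardized predictor and $\eta=1$. Let $\Omega=0.5$ and $\Omega_0=50I$, values used in the simulations of Cook, Forzani and Liu. For a response nearly orthogonal to the envelope, the classical formula says that the envelope estimator is about 4900 times as efficient as least squares. We will see that the best possible factor is 37 when $r=N$, and less than 2 when $r=2N$.

High-dimensional work on envelopes has addressed other questions. Su et al. (2016) obtained convergence rates under sparsity. Cook and Forzani (2019) obtained prediction rates for partial least squares. Kwon and Zou (2023) found limiting prediction risks with many predictors, a fixed number of responses and a known envelope. We know of no earlier information bound or efficient interval for a coefficient in (1.2) when $r$ is comparable to $N$.

The closest efficiency theory is that of Koltchinskii, Löffler and Nickl (2020) for linear functionals of principal components. They require the effective rank to be $o(N)$, and remark that beyond this range a larger variance is likely and different lower bound methods may be needed. Chen, Liu and Mukherjee (2024) and Lu (2026) study functionals in regressions with proportionally many predictors.

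Our main results are the lower bound in Proposition 2.1 and its attainment in Proposition 3.1. Section 2 also compares the bound with the classical variances. Section 3 gives the estimator and associated tests, and Section 4 returns to Example 1. All proofs are in the Supplement.

**Notational conventions.** Euclidean and Frobenius norms are written $|\cdot|$, the Moore–Penrose inverse is denoted by $\dagger$, and $Z$ is standard normal. For a polynomial $f$, possibly matrix-valued, $f[s_0,\dots,s_k]$ is its divided difference of order $k$. Thus $f[s_0]=f(s_0)$ and $f[s_0,s_1]=\{f(s_0)-f(s_1)\}/(s_0-s_1)$, extended by continuity. For compactly supported finite measures $\mu$ and $\nu$, put
$$\|f\|_\mu^2=\sum_{k\ge0}\int |f[s_0,\dots,s_k]|^2\,\mu(ds_0)\,\nu(ds_1)\cdots\nu(ds_k).\tag{1.3}$$
Replacing $\mu$ by $\nu$ defines $\|f\|_\nu$.

## 2 Comparison of the classical and attainable variances

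### 2.1 A canonical form for constrained and unconstrained models

Allow (1.1) to contain nuisance regressors in addition to the intercept. This includes partial envelopes. It also includes constrained models, by the conditioning argument of Cook, Forzani and Liu (2021). Let $U_0$ be a basis of $\mathrm{span}(U)^\perp$. Given $Y_S=U_0^TY$, the response $Y_D=(U^TU)^{-1}U^TY$ follows a regression on $X$ with coefficient $\alpha$, nuisance regressors $(1,Y_S)$ and error covariance $\Sigma_{D|S}$. Our results apply conditionally on $Y_S$, with $(\alpha,\Sigma_{D|S})$ in place of $(\beta,\Sigma)$ and with $r$ the number of columns of $U$.

Let $n$ be the residual degrees of freedom. Rescale $X$ so that its sum of squares matrix, adjusted for the nuisance regressors, is $nI_p$. This does not change the envelope. An orthogonal transformation of the sample then gives independent observations
$$B,\ e_1,\dots,e_n,\qquad \mathrm{vec}(B)\sim N\{\mathrm{vec}(\beta),I_p\otimes\Sigma/n\},\quad e_i\sim N(0,\Sigma),\tag{2.1}$$
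where $B$ is the least squares estimator. The remaining observations have unrestricted means. They cannot reduce a minimax risk, since giving those means the prior $N(0,\tau I-\Sigma)$, with $\tau$ large, turns them into noise with a known distribution.

The target is $\psi=c^T\beta a$ for given unit vectors $c$ and $a$. Fix $p,u\ge1$ and constants $b_0$ and $0<\lambda_-<\lambda_+$. Let $\mathcal P_n$ consist of all $(r,c,a,\beta,\Sigma)$ with $r\le b_0n$, $|\beta|\le b_0$, eigenvalues of $\Sigma$ in $[\lambda_-,\lambda_+]$, and envelope dimension at most $u$.

When the dimension equals $u$, put $t=\Gamma^Tc$ and $c_0=c-\Gamma t$, and define measures by
$$\int q\,d\mu_n=c_0^T\Sigma q(\Sigma)c_0,\qquad \int q\,d\nu_n=n^{-1}\mathrm{tr}\{\Sigma^2q(\Sigma)\}.$$
A sequence of such parameters is *regular* if $(a,t,\eta,\Omega)$ converges, $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, and the limit of $(\eta,\Omega\eta,\dots,\Omega^{u-1}\eta)$ has rank $u$. The rank condition says that the envelope does not lose a dimension in the limit. The other conditions always hold along a subsequence. We use the same symbols for the limits, and write $\gamma=\lim r/n=\int s^{-2}d\nu$.

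### 2.2 The efficiency bound

Let
$$J(s)=(\Omega-sI_u,\ \eta),\qquad W=\mathrm{bdiag}(\Omega,I_p),\qquad \bar a=(0^T,a^T)^T\in\mathbb R^{u+p}.$$
A polynomial vector $\phi(s)\in\mathbb R^{u+p}$ and a symmetric polynomial matrix $\Phi(s)$ form an *admissible pair* if
$$J(s)\phi(s)=0,\qquad J(s)\Phi(s)+t\,\phi(s)^T=0\quad\text{for all }s.\tag{2.2}$$
Define
$$V=t^T\Omega t+\inf_{(\phi,\Phi)\ \mathrm{admissible}}\Big\{\|W^{1/2}(\bar a+\phi)\|_\mu^2+\tfrac12\|W^{1/2}\Phi W^{1/2}\|_\nu^2\Big\}.\tag{2.3}$$

Let $\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$. Let $\mathcal N_n$ consist of all $(O\beta',O\Sigma'O^T)$, where $(\beta',\Sigma')$ has envelope dimension $u$, $|\beta'-\beta|+|\Sigma'-\Sigma|\le\delta_n$, and $O$ is orthogonal with $Oc=c$. The rotations express that the orientation of the envelope is unknown. They change neither the target nor its classical variance. For an orthogonally equivariant estimator, such as the envelope maximum likelihood estimator, they do not change the risk.

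**Proposition 2.1.** *Along a regular sequence, suppose that $t=0$, or $\mu=0$, or*
$$\int_{x\ne s}(x-s)^{-2}\mu(dx)=\infty\quad\text{for $\nu$-almost every }s.\tag{2.4}$$
*Let $\ell\ge0$ be even, lower semicontinuous and nondecreasing on $[0,\infty)$. Then, with the infimum taken over all estimators,*
$$\liminf_{n\to\infty}\ \inf_T\ \sup_{\mathcal N_n}E\,\ell\{\sqrt n(T-\psi)\}\ \ge\ E\,\ell(\sqrt V Z).$$
*None of the three side conditions is needed if $\mathcal N_n$ is replaced by all envelope parameters for which $(t,\eta,\Omega,\mu_n,\nu_n)$ lies in a fixed, arbitrarily small neighborhood of its limit.*

The case $t=0$ is typical for individual responses, because the squared lengths of the $r$ rows of $\Gamma$ sum to $u$.

The proof rests on the following observation. Rotation invariance ties the higher derivatives of an estimator's expectation to its first derivatives, and forces them to behave as divided differences. When $\gamma>0$, derivatives of every order contribute to the variance at rate $1/n$. These contributions are the terms of (1.3). Variance bounds from higher derivatives go back to Bhattacharyya (1946), and Wahl (2021) used equivariance to obtain information bounds for principal subspaces.

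### 2.3 Comparison of asymptotic variances

The least squares variance is $V_{\rm um}=t^T\Omega t+\mu(\mathbb R)$. In our notation, the formula of Cook, Li and Chiaromonte (2010) is
$$V_{\rm em}=t^T\Omega t+\int a^T\eta^T\{\eta\eta^T+(\Omega-sI)^2\Omega^{-1}\}^{-1}\eta a\ \mu(ds).\tag{2.5}$$

**Proposition 2.2.** *Along a regular sequence:*

1. *$V_{\rm em}\le V\le V_{\rm um}$, and $V=V_{\rm em}$ if $\gamma=0$.*
2. *$V<V_{\rm um}$ if and only if $V_{\rm em}<V_{\rm um}$.*
3. *If $\eta$ has rank $p$, there is an $\epsilon_0>0$, depending only on $\eta$ and $\lambda_\pm$, such that*
$$V_{\rm um}-V\le\frac{V_{\rm um}-V_{\rm em}}{1+\epsilon_0\gamma}.$$

Thus some of any classical gain survives at every finite ratio $r/n$. For coefficients of full column rank, part of it is lost as soon as $\gamma>0$, and what remains is $O(1/\gamma)$. With isotropic immaterial variation the loss has a closed form.

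**Proposition 2.3.** *Let $p=1$, $t=0$, $\Omega_0=\omega_0I$, $\Omega=\mathrm{diag}(\omega_1,\dots,\omega_u)$ and $\gamma>0$. Then*
$$1-\frac V{V_{\rm um}}=\prod_{j=1}^u\min\Big\{1,\frac{(\omega_j-\omega_0)^2}{\gamma\omega_0^2}\Big\}\cdot\exp\Big[-\int_0^{2\pi}\log\Big\{1+\sum_{j=1}^u\frac{\eta_j^2\omega_j}{|\omega_0(1+\sqrt\gamma e^{i\theta})-\omega_j|^2}\Big\}\frac{d\theta}{2\pi}\Big].$$

Large immaterial variation is the usual source of massive envelope gains. As $\omega_0\to\infty$, this formula gives $V/V_{\rm um}\to\max(0,1-\gamma^{-u})$. It therefore produces unbounded gains exactly when $\gamma\le1$.

## 3 An efficient envelope estimator

### 3.1 Moment estimators

Fix an order $d\ge u$ and put
$$K=(\beta,\Sigma\beta,\dots,\Sigma^d\beta),\qquad m=K^Tc,\qquad H=K^TK.$$
The columns of $K$ span the envelope, a fact that underlies the connection with partial least squares (Cook, Helland and Su, 2013). Hence $H$ has rank at most $u$ and $m\in\mathrm{span}(H)$. We use these restrictions to improve $c^TBa$, in the manner of the generalized method of moments (Hansen, 1982).

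Let $\hat\Sigma_0=I$, and let $\hat\Sigma_j$ be the average of $e_{i_1}e_{i_1}^T\cdots e_{i_j}e_{i_j}^T$ over distinct indices. Kong and Valiant (2017) used statistics of this kind to estimate spectral moments. Unbiased estimators $\hat m$ and $\hat H$ have blocks
$$\hat m_j=B^T\hat\Sigma_jc,\qquad \hat H_{ij}=B^T\hat\Sigma_{i+j}B-n^{-1}\mathrm{tr}(\hat\Sigma_{i+j+1})I_p,\qquad 0\le i,j\le d.$$

Their covariances have a generating function. Let each of $x,y,x',y'$ be $c$ or a column of $\beta$. Let $\iota_{xx'}=1$ if $x$ and $x'$ denote the same column of $\beta$, and $\iota_{xx'}=0$ otherwise. Put
$$R=(I-z\Sigma)^{-1}(I-z'\Sigma)^{-1},\qquad \rho_{xx'}=x^T\Sigma Rx',\qquad \tau=\mathrm{tr}(\Sigma^2R)/n.$$
Up to $o(1)$, $n$ times the covariance of the estimators of $x^T\Sigma^jy$ and $x'^T\Sigma^ly'$ is the coefficient of $z^jz'^l$ in
$$\frac{zz'\rho_{xx'}\rho_{yy'}+\rho_{xx'}\iota_{yy'}+\iota_{xx'}\rho_{yy'}+\tau\,\iota_{xx'}\iota_{yy'}}{1-zz'\tau}+(x'\leftrightarrow y').\tag{3.1}$$
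Each coefficient is a polynomial in moments $x^T\Sigma^ix'$ and $\mathrm{tr}(\Sigma^i)/n$. We estimate the covariance matrix by substituting the corresponding unbiased moment estimators and taking the positive semidefinite part.

### 3.2 Estimating $\psi$

Consider the statistics
$$T(f,C,w)=c^TBa+f^T(\hat m-\hat Hw)+\mathrm{tr}(C\hat H).\tag{3.2}$$
For fixed arguments, let $\hat v(f,C,w)$ be the estimate of $n\,\mathrm{var}(T)$ from Section 3.1. Let $\hat\lambda$ be the $u$th largest eigenvalue of $\hat H$.

If $d\hat\lambda\le1$, set $\hat f$, $\hat C$ and $\hat w$ to zero. Otherwise let $\hat Q$ project onto the complement of the $u$ leading eigenvectors of $\hat H$, and put $\hat w=\{\hat H(I-\hat Q)\}^\dagger\hat m$. Choose $(\hat f,\hat C)$ to minimize
$$\hat v(f,C,\hat w)+d^{-1}(|f|^2+|C|^2)\tag{3.3}$$
subject to $f=\hat Qf$, $C=\hat QC\hat Q$ and $|f|^2+|C|^2\le d\hat\lambda-1$. This is a strictly convex problem whose size does not depend on $r$. Finally, set
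$$\hat\psi=T(\hat f,\hat C,\hat w),\qquad \hat v=\hat v(\hat f,\hat C,\hat w).$$

**Proposition 3.1.**

1. *For fixed $d$, uniformly over $\mathcal P_n$, $\sqrt n(\hat\psi-\psi)/\sqrt{\hat v}$ converges in distribution to $N(0,1)$, and $\hat v\le c^T\Sigma c+o_p(1)$.*
2. *Along a regular sequence, $\hat v$ converges in probability to a constant $V_d\ge V$, and $V_d\to V$ as $d\to\infty$.*
3. *There is a sequence $d_n\to\infty$, depending only on the constants defining $\mathcal P_n$, for which part 1 holds and $\hat v\le V+o_p(1)$ along every regular sequence.*

Every sequence drawn from $\mathcal N_n$ is regular with the same limits, after a slight enlargement of the constants. Propositions 2.1 and 3.1 therefore identify $V$ as the exact local asymptotic minimax variance. Part 1 needs no signal strength or eigenvalue separation, and it includes $\beta=0$.

### 3.3 Testing and confidence intervals

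Let $z_\alpha$ be the upper $\alpha$ quantile of $Z$. The interval $\hat\psi\pm z_{\alpha/2}\sqrt{\hat v/n}$ has uniform asymptotic coverage $1-\alpha$. Conversely, Proposition 2.1 with an indicator loss shows that any interval $T\pm b/\sqrt n$ with that coverage on $\mathcal N_n$ has $b\ge z_{\alpha/2}\sqrt V$.

The corresponding one-sided test of $\psi=0$ has limiting power $P(Z>z_\alpha-h/\sqrt{V_d})$ along regular sequences with $\sqrt n\,\psi\to h$. In a constrained model this gives tests for entries and column contrasts of $\alpha$ or $U\alpha$.

## 4 Numerical illustration

When $u=1$, evaluating the integral in Proposition 2.3 shows that $x=V/V_{\rm um}$ is the positive root of
$$\gamma\omega_0^2x^2+\{(\omega_1-\omega_0)^2+\eta^2\omega_1-\gamma\omega_0^2\}x-\eta^2\omega_1=0.$$
The table evaluates this formula for Example 1. Its last row is the upper bound from Proposition 2.1 on the worst-case limiting coverage of a nominal 95% interval that uses the classical variance (2.5), however the interval is centered.

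| $\gamma$ | 0 | 0.5 | 1 | 2 | 5 |
|---|---|---|---|---|---|
| Best efficiency factor $V_{\rm um}/V$ | 4901.5 | 2402.5 | 36.9 | 1.96 | 1.24 |
| Coverage bound | 0.950 | 0.830 | 0.135 | 0.031 | 0.025 |

## 5 Discussion

In a constrained model, $\gamma$ depends on the number of columns of $U$ rather than on the original number of responses. A parsimonious constraint can thus preserve an envelope gain that would otherwise be lost.

We assumed normal errors, fixed $p$ and $u$, and a bounded spectrum. Uniform validity requires $u$ to be an upper bound on the envelope dimension, and the estimator reverts to least squares if the true dimension is smaller. Along regular sequences the dimension is estimated consistently by counting the eigenvalues of $\hat H$ above $n^{-1/4}$, but we do not claim uniform validity after this selection. We have not obtained a rate for $d_n$ or studied finite-sample performance.

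## Supplement

### S1 Variance calculations

Write
$$\Theta=\begin{pmatrix}\Sigma&\beta\\ \beta^T&0\end{pmatrix},\qquad \Xi=\mathrm{bdiag}(\Sigma,I_p).$$
Vectors and $r\times r$ matrices, including $\Sigma^0=I_r$, are padded with zeros to size $r+p$. A function of $(\beta,\Sigma)$ is treated as a function of a symmetric matrix that ignores the lower right block. Let $D$ be the matrix of differential operators for which $x^TDy$ is the derivative in direction $xy^T+yx^T$. Thus $D_{ij}\Theta_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$.

For a polynomial $\chi$ in a symmetric matrix $\Delta$ with $\chi(0)=0$, and a smooth function $g$, put
$$[\chi,g]=n\,\{\chi(\Xi D\Xi/n)g\}(\Theta),$$
with $\Xi$ held fixed. A polynomial $\chi'$ in the second position stands for $g(\Theta+\Delta)=\chi'(\Delta)$. This is an inner product on polynomials. If $\Xi=I$ and $\chi$ has symmetric coefficient tensors $C_l$, then $[\chi,\chi]=n\sum_l l!(2/n)^l|C_l|^2$.

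A *chain* of length $k\ge0$ is a polynomial
$$\chi(\Delta)=x^T\Delta q_1(\Sigma)\Delta\cdots q_k(\Sigma)\Delta y,$$
with bounded *ends* $x,y$ and fixed continuous functions $q_i$.

**Lemma S1.** *Chains of different lengths are orthogonal. For equal lengths,*
$$[\chi,\chi']=(x^T\Xi x')(y^T\Xi y')\prod_i\int q_iq_i'\,d\nu_n+(\text{the same with }\chi'\text{ reversed})+O(1/n).$$

*Proof.* Differentiation matches the factors $\Delta$ of the two chains, each in two orientations. A matching contributes $n^{-k}$ times two bounded bilinear forms and some traces, each $O(n)$. Every trace contains a matrix from each chain, so there are at most $k$ traces. If there are $k$, ends are joined directly to ends and each $q_i$ to a single $q_j'$. Following a chain from one end shows that the matching is then the identity or the reversal. ∎

Along a regular sequence we use two kinds of ends. An *immaterial* end is $q_0(\Sigma)c_0$. A *material* end is $(\Gamma y_1,y_2)$, identified with its convergent coordinates $y=(y_1,y_2)\in\mathbb R^{u+p}$.

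An *array* $\mathbf A=(A_k,F_k,G_k)_{k\ge0}$ consists of

- scalars $A_k(s_0,\dots,s_{k+1})$ in $L^2(\mu\otimes\nu^k\otimes\mu)$, unchanged by reversing the arguments;
- vectors $F_k(s_0,\dots,s_k)\in\mathbb R^{u+p}$ in $L^2(\mu\otimes\nu^k)$;
- square matrices $G_k(s_1,\dots,s_k)$ of order $u+p$ in $L^2(\nu^k)$, transposed by reversing the arguments.

Arrays of finite norm form a Hilbert space under
$$\|\mathbf A\|^2=\sum_k\Big(\tfrac12\|A_k\|^2+\|W^{1/2}F_k\|^2+\tfrac12\|W^{1/2}G_kW^{1/2}\|^2\Big).$$
Each chain has an array $\mathbf A_\chi$ with one nonzero component. For two immaterial ends it is $A_k=\prod_{i=0}^{k+1}q_i(s_i)$ plus its reversal. For one immaterial end and a material end $y$ it is $F_k=y\prod_{i=0}^kq_i(s_i)$. For two material ends it is $G_k=xy^T\prod_{i=1}^kq_i(s_i)$ plus its transposed reversal. These arrays have dense span, and Lemma S1 gives
$$[\chi,\chi']\to\langle\mathbf A_\chi,\mathbf A_{\chi'}\rangle.\tag{S1}$$

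**Lemma S2.** *Along a sequence in $\mathcal P_n$, let $T$ be a bounded linear combination of finitely many of the $c^T\hat\Sigma_jc$ and entries of $\hat m$ and $\hat H$. Put $\chi(\Delta)=E_{\Theta+\Delta}T-E_\Theta T$. Then $n\,\mathrm{var}(T)=[\chi,\chi]+o(1)$. If this converges, $\sqrt n(T-ET)$ is asymptotically normal with the limiting variance.*

*Proof.* Write $e_ie_i^T=\Sigma+S_i$ and $B=\beta+n^{-1/2}\zeta$, and expand. Up to the remainder described next, $T-ET$ is obtained from the chains of $\chi$ as follows. Replace the covariance blocks of $\Delta$ by $S_i$'s, averaged over distinct indices. Replace the coefficient block by $n^{-1/2}\zeta$, centering any product of two $\zeta$'s.

The remainder is a combination of terms $n^{-1}\mathrm{tr}(\hat\Sigma_j\Sigma-\hat\Sigma_{j+1})$. These traces are sums of averages of $\mathrm{tr}(S_{i_1}Q_1\cdots S_{i_l}Q_l)$, with $l\ge1$ and the $Q_i$ powers of $\Sigma$. By Wick's formula the variance of such an average is $O(n^{-l})$ times products of at most $l$ traces. The remainder is therefore $O(1/n)$ in $L^2$.

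For two chain statistics with $l$ factors $S_i$, Wick's formula gives the same sum over matchings as $[\cdot,\cdot]/n$, multiplied by $n^l(n-l)!/n!\to1$. This proves the variance formula.

Now take $j\ge3$ chain statistics containing in total $l$ factors $S_i$ and $b$ factors $\zeta$. Their joint cumulant is a sum over pairings $\pi$ of the $2l+b$ Gaussian vectors that connect all the chains. Let the partition $\sigma$ join the two vectors in each $S_i$, and let $\rho$ join vectors linked by an inner matrix. Writing $\#$ for the number of blocks,
$$\#(\pi\vee\sigma)=n_1+b/2,\qquad \#(\pi\vee\rho)=n_2+j-b/2,$$
where $n_1$ counts free sample indices and $n_2$ counts traces. Submodularity of rank in the partition lattice gives
$$\#(\pi\vee\sigma)+\#(\pi\vee\rho)\le\#\pi+\#(\pi\vee\sigma\vee\rho)=l+b/2+1.$$
After scaling by $\sqrt n$, the cumulant is thus $O(n^{j/2-l-b/2+n_1+n_2})=O(n^{1-j/2})$. Normality follows. ∎

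Expanding $(I-z\Sigma')^{-1}$ about $\Sigma$ and summing the geometric series from Lemma S1 gives (3.1). All moments appearing there are estimated consistently. For traces, sum the uniform $L^2$ bound over coordinate vectors $c$.

**Lemma S3.** *Let $T$ have finite variance at $\Theta$, and let $g$ be its expectation function. Then*
$$[\chi,g]^2\le\{1+O(n^{-1/2})\}\,[\chi,\chi]\;n\,\mathrm{var}(T),$$
*where the constant depends only on $p$ and the degree of $\chi$.*

*Proof.* Transform so that $\Xi=I$. Terms of $\chi$ involving the lower right block may be dropped, since this leaves the left side unchanged and does not increase the right side.

Let $L(S,b)$ be the likelihood ratio at covariance $I+S/\sqrt n$ and coefficient $\beta+b/\sqrt n$. It is smooth into $L^2$ near zero. With $R=(I-SS'/n)^{-1}$, Gaussian integration gives
$$\log E\{L(S,b)L(S',b')\}=\tfrac{n+p}2\log\det R+\mathrm{tr}\Big\{b'^TRb+\frac{b^TS'Rb+b'^TRSb'}{2\sqrt n}\Big\}.$$
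The leading kernel is $\exp\{\frac12\mathrm{tr}(SS')+\mathrm{tr}(b'^Tb)\}$. Each Taylor coefficient of the difference between the two kernels is $O(n^{-1/2})$ times a finite sum of contractions. In each contraction, the unprimed $\mathbb R^r$ indices are matched one-to-one with the primed ones. Its norm as a bilinear form on tensors is therefore bounded independently of $r$.

Apply $\chi(D/n)$ to the likelihood ratio, and call the result $L_\chi$. Then $EL_\chi=0$ and $[\chi,g]=nE(TL_\chi)$. The leading kernel contributes $[\chi,\chi]/n$ to $EL_\chi^2$. The remainder is $O(n^{-1/2})\sum_{k,l}n^{-(k+l)/2}|C_k||C_l|$, which is $O(n^{-1/2})[\chi,\chi]/n$. Apply the Cauchy–Schwarz inequality. ∎

### S2 Proof of Proposition 3.1

**Admissible pairs.** Put $K_0=(\eta,\dots,\Omega^d\eta)$, so that $K=\Gamma K_0$. For $f=(f_0,\dots,f_d)$, define the stacked vector
$$\phi_f(s)=\Big(\sum_j\sum_{i<j}s^{j-1-i}\Omega^i\eta f_j,\ \ \sum_js^jf_j\Big).$$
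Telescoping gives $J\phi_f=K_0f$. Since $K_0$ has rank $u$, $J$ has a polynomial right inverse $J^\#$.

Every polynomial solution of $J\phi=0$ equals $\phi_f$ for some $f$ with $K_0f=0$, once $d$ is large enough. To see this, choose $f$ to match the lower block of $\phi$, and note that $\Omega-sI$ cannot map a nonzero polynomial to a constant.

Suppose $K_0w=t$, $K_0f=0$ and $C=\sum_lg_lh_l^T$ with $K_0g_l=K_0h_l=0$. Then
$$\phi=\phi_f,\qquad \Phi=-\phi_w\phi_f^T-\phi_f\phi_w^T+\sum_l(\phi_{g_l}\phi_{h_l}^T+\phi_{h_l}\phi_{g_l}^T)\tag{S2}$$
is admissible. Every admissible pair arises in this way for large $d$. Indeed, fix $w$ and put $\Phi_0=\Phi+\phi_w\phi^T+\phi\phi_w^T$. This matrix is symmetric and $J\Phi_0=0$. Hence $\Phi_0=\Phi_0(I-J^\#J)^T$, which is a sum of outer products of polynomial vectors annihilated by $J$.

Let primes denote values at $\Theta+\Delta$, and let a subscript $i$ denote the coefficient of $s^i$. Telescoping again gives $K'f-Kf=\sum_i\Sigma'^i\Delta\phi_{f,i}$. The mean of (3.2) at $\Theta+\Delta$ is consequently
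$$\psi+c^T\Delta\bar a+\sum_ic_0^T\Sigma'^i\Delta\phi_i+\tfrac12\sum_i\mathrm{tr}(\Phi_i\Delta\Sigma'^i\Delta).$$
Expand $\Sigma'^i$ and use $(s^i)[s_0,\dots,s_k]=\sum_{i_0+\dots+i_k=i-k}s_0^{i_0}\cdots s_k^{i_k}$. With $\bar t=(t^T,0^T)^T$, the resulting array has $A=0$ and
$$F_k=(\bar a+\phi)[s_0,\dots,s_k],\qquad G_0=\bar t\bar a^T+\bar a\bar t^T,\qquad G_k=\Phi[s_1,\dots,s_k]\quad(k\ge1).$$
By (S1) and Lemma S2, $\sqrt n(T-\psi)$ is asymptotically centered normal. Its variance is the objective in (2.3) at $(\phi,\Phi)$, including the term $t^T\Omega t$. A limiting triple $(f,C,w)$ can be approximated by triples satisfying the constraints at each $n$, because $K_0$ has constant rank.

**Part 1.** It suffices to consider subsequences on which all relevant quantities converge. If the $u$th eigenvalue $\lambda$ of $H$ tends to zero, then $\hat\psi=c^TBa$ with probability tending to one, and the claims follow.

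Otherwise we may take the subsequence to be regular. Let $Q$ project onto the null space of $H$, and put $w=H^\dagger m$. By Lemma S2 and the spectral gap, $\hat Q-Q$ and $\hat w-w$ are $O_p(n^{-1/2})$. Since $Qw=0$, $QH=0$ and $\hat Q$ commutes with $\hat H$,
$$\hat Q\hat H\hat Q=Q\hat HQ+O_p(n^{-1}),\qquad \hat Q\hat Hw=\hat Q\hat H\hat Q(\hat Q-Q)w=O_p(n^{-1}).$$
Also $\hat Q\hat H\hat w=0$. The objective and feasible set in (3.3) converge, so strict convexity makes $(\hat f,\hat C)$ converge in probability to the limiting minimizer $(f,C)$. It follows that
$$\hat\psi=T(Qf,QCQ,w)+o_p(n^{-1/2}).$$
Thus $\sqrt n(\hat\psi-\psi)\to N(0,V_d)$ and $\hat v\to V_d$, where $V_d\ge V$ by (S2). Comparison with $(f,C)=0$ gives $V_d\le V_{\rm um}$.

Finally, $V_d>0$. Otherwise $(f,C)\ne0$, and shrinking it slightly would reduce the penalty to first order while increasing the variance only to second order.

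**Part 2.** Represent a given admissible pair by $(f,C_0,w_0)$ at an order $d_0$, and pad with zeros for $d\ge d_0$. The vector $w=H^\dagger m$ is the shortest solution of $K_0w=t$, so $|w|\le|w_0|$. The same statistic is represented by $(f,\,C_0+(w-w_0)f^T,\,w)$, with coefficients bounded in $d$. The eigenvalue $\lambda$ is nondecreasing in $d$. This choice is therefore eventually feasible and its penalty tends to zero. Hence $\limsup_dV_d\le V$.

**Part 3.** Let $v_{d,n}$ be the value of $\hat v$ computed from the true moments. The subsequence argument also shows that $\hat v-v_{d,n}\to0$ in probability, uniformly over $\mathcal P_n$, for each $d$. Let $d_n\to\infty$ slowly enough that this and part 1 persist. The comparison in part 2, made with the finite-$n$ triples, gives $\limsup_n v_{d_n,n}\le V$ along every regular sequence. ∎

### S3 Consequences of invariance

Call a statistic *invariant* if it is unchanged by $(B,e_i)\mapsto(OB,Oe_i)$ whenever $O$ is orthogonal and $Oc=c$. A superscript $(j)$ will mean that the argument $s_j$ is omitted. Put $J_1=(I_u,0)$.

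When $\mu\ne0$, let $\mathcal I$ be the closed space of arrays satisfying the following relations almost everywhere, for every $k\ge1$.

- **(R1)** For $1\le j<k$, $(s_j-s_{j+1})F_k=F_{k-1}^{(j+1)}-F_{k-1}^{(j)}$. The same holds for $A$ and $G$.
- **(R2)** $F'_{k-1}:=F_{k-1}^{(1)}-(s_0-s_1)F_k$ does not depend on $s_0$. The same holds for $A$, defining $A'_{k-1}$.
- **(R3)** $J(s_1)G_k-J_1G_{k-1}^{(1)}+t\,F_{k-1}'^T=0$.
- **(R4)** $J(s_k)F_k-J_1F_{k-1}^{(k)}+t\,A'_{k-1}(s_k,\dots,s_0)=0$.

When $\mu=0$, let $\mathcal I$ contain all arrays.

**Lemma S4.** *Along a regular sequence, let $T_n$ be invariant, with $n\,\mathrm{var}(T_n)\to v<\infty$ and expectation functions $g_n$. Along a subsequence there is an $\mathbf A\in\mathcal I$ such that $\|\mathbf A\|^2\le v$ and $[\chi,g_n]\to\langle\mathbf A_\chi,\mathbf A\rangle$ for every chain with material or immaterial ends.*

*Proof.* Lemma S3, (S1), a diagonal argument and the Riesz theorem give an array with the stated norm and limits. It remains to prove the relations when $\mu\neq0$.

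With $Q_i=q_i(\Sigma)$ held fixed, put
$$\Lambda(x;q_1,\dots,q_k;y)=n^{-k}x^TDQ_1D\cdots Q_kDy\;g_n.$$
This is $[\chi,g_n]$ for the chain with ends $\Xi^{-1}x,\Xi^{-1}y$ and functions $q_i/s^2$. Its limit integrates the appropriate component of $\mathbf A$ against the ends and the $q_i$, under the measures $\mu^\circ=s^{-1}\mu$ and $\nu^\circ=s^{-2}\nu$. Lemma S3 also gives, for any coefficient tensor $\mathsf C$,
$$|\langle\mathsf C,D^{\otimes l}\rangle g_n|=O(n^{(l-1)/2})\,|\mathsf C|.\tag{S3}$$

Let $\Pi$ project onto $\mathbb R^r\cap c^\perp$. Differentiating along rotations shows that, throughout a neighborhood of the parameter,
$$\Pi\{\Theta(Dg_n)-(Dg_n)\Theta\}\Pi=0.$$
Contract this on the left with $x^TDQ_1\cdots DQ_j$ and on the right with $Q_{j+1}D\cdots Q_kDy$, with all derivatives acting on the braces. Divide by $n^k$. There are two kinds of terms.

In the first kind, every derivative acts on $g_n$. We may delete $\Pi$ and replace $\Theta$ by $\Sigma$. Each such change alters one inner matrix by a bounded amount in Frobenius norm, and so costs $O(n^{-1/2})$ by (S3).

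In the second kind, one derivative acts on $\Theta$ and $k$ act on $g_n$. Their $2k$ indices are joined by matrices of bounded operator norm or capped by bounded vectors. Unless a scalar trace splits off, the coefficient tensor has norm $O(n^{k/2})$, and (S3) bounds the term by $O(n^{-1/2})$. A trace splits off only from the outer derivative adjacent to $\Theta$. It equals $\mathrm{tr}(Q_j\Pi)$ in the first half of the braces and $\mathrm{tr}(\Pi Q_{j+1})$ in the second.

We conclude that
$$\Lambda(\dots,sq_j,q_{j+1},\dots)-\Lambda(\dots,q_j,sq_{j+1},\dots)+\frac{\mathrm{tr}\,Q_j}n\Lambda(\text{omit }q_j)-\frac{\mathrm{tr}\,Q_{j+1}}n\Lambda(\text{omit }q_{j+1})\to0.$$
This is (R1). For $j=0$ and $x=\Pi x$, the same calculation gives
$$\Lambda(\Theta x;q_1,\dots;y)-\Lambda(x;sq_1,\dots;y)-\frac{\mathrm{tr}\,Q_1}n\Lambda(x;q_2,\dots;y)\to0.$$
Take $x=q(\Sigma)c_0+\Gamma z$ with $\int q\,d\mu^\circ+z^Tt=0$, adding an $o(1)$ multiple of $c_0$ to make $x^Tc=0$ exactly. For material $y$ the limit reads
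$$-\int q(s_0)F_{k-1}'^T\,\mu^\circ(ds_0)+z^T\{J(s_1)G_k-J_1G_{k-1}^{(1)}\}=0.$$
Taking $z=0$ gives (R2) for $F$, and general $z$ then gives (R3). Immaterial $y$ gives (R2) for $A$ and, after reversing the arguments, (R4). ∎

### S4 Polynomial approximation

For the lower and upper bounds to meet, every sequence that obeys the divided difference relations must be a limit of polynomials in the full norm (1.3).

Let $\mathcal H=\bigoplus_{k\ge0}L^2(\mu\otimes\nu^k)$, and let $\mathcal K$ be the closed subspace of scalar sequences $F$ satisfying (R1) and (R2). Identify a polynomial with its sequence of divided differences, and let $\mathcal C\subseteq\mathcal K$ be the closure of the polynomials.

**Lemma S5.** *For all compactly supported finite measures $\mu$ and $\nu$, $\mathcal C=\mathcal K$.*

*Proof.* We may assume $\mu\ne0$. With $F_{-1}=0$, define
$$(MF)_k=s_kF_k+F_{k-1}^{(k)},\qquad (R_sF)_k=F_{k+1}(s_0,\dots,s_k,s),\qquad L=\int R_s\,\nu(ds).$$
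On polynomials, $M$ is multiplication by the variable and $R_sf=f[\cdot,s]$. The operator $M$ is bounded. The map $R:\mathcal H\to L^2(\nu;\mathcal H)$ is a contraction whose iterates satisfy $\|R^kF\|\to0$.

The operator $S=M+L$ is self-adjoint, since $L$ is the adjoint of the second term of $M$. It is a version of the Fock space model for a semicircular perturbation (Voiculescu, Dykema and Nica, 1992).

Substitution in (R1) and (R2) shows that $M$ preserves $\mathcal K$, that $R\mathcal K\subseteq L^2(\nu;\mathcal K)$, and that for $F\in\mathcal K$ and almost every $s$,
$$(M-s)R_sF-F\ \text{ is a constant polynomial.}\tag{S4}$$
Both invariance statements also hold for $\mathcal C$. Hence $\mathcal Q=\mathcal K\ominus\mathcal C$ is invariant under $S$. Let $P$ project onto $\mathcal Q$, and put $\tilde M=PM|_{\mathcal Q}$ and $\tilde R_s=PR_s|_{\mathcal Q}$. By (S4), $(\tilde M-s)\tilde R_sF=F$ for $F\in\mathcal Q$. Also $\tilde R^kF=PR^kF\to0$. We show in four steps that $\mathcal Q=0$.

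*Step 1: $\tilde M$ is self-adjoint.* For $F,G\in\mathcal Q$,
$$\langle SF,G\rangle=\langle\tilde MF,G\rangle+\int\langle\tilde R_sF,(\tilde M-s)\tilde R_sG\rangle\,\nu(ds).$$
The left side is symmetric in $F$ and $G$. Therefore
$$\langle(\tilde M-\tilde M^*)F,G\rangle=\int\langle(\tilde M-\tilde M^*)\tilde R_sF,\tilde R_sG\rangle\,\nu(ds).$$
Iterating bounds its absolute value by $2\|\tilde M\|\,\|\tilde R^kF\|\,\|\tilde R^kG\|$, which tends to zero.

*Step 2: location of the spectral measures.* Put $\kappa(x)^2=\int(x-s)^{-2}\nu(ds)\in[0,\infty]$, with $1/0=\infty$. Let $\sigma_F$ be the spectral measure of $\tilde M$ at $F\in\mathcal Q$. From $F=\prod_i(\tilde M-s_i)\,(\tilde R^kF)(s_1,\dots,s_k)$ we obtain
$$\int\kappa(x)^{2k}\,\sigma_F(dx)\le\|\tilde R^kF\|^2\to0.$$
So $\sigma_F$ is concentrated on $\{\kappa<1\}$.

*Step 3: $M$ preserves $\mathcal Q$.* If $\kappa(x)<1$, the operator $L_x=\int(x-s)^{-1}R_s\,\nu(ds)$ has norm at most $\kappa(x)$ and preserves $\mathcal C$. The identity $R_sM=sR_s+I$ gives
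$$(I-L_x)(M-x)=S-x-\int(x-s)^{-1}\nu(ds).$$
The right side preserves $\mathcal Q$. Hence $(I-L_x)(M-x)F=P(I-L_x)(\tilde M-x)F$ for $F\in\mathcal Q$, and
$$\|(I-P)MF\|\le\|(M-x)F\|\le\frac2{1-\kappa(x)}\|(\tilde M-x)F\|.$$
Suppose $\sigma_F$ is concentrated on $\{\kappa\le1-\delta\}$. Split $F$ into at most $l$ nonzero orthogonal spectral pieces $F^i$, on intervals of length $O(1/l)$. Apply the inequality to each piece, with $x$ in its interval and $\kappa(x)\le1-\delta$. This gives
$$\|(I-P)MF\|\le O(1/l)\sum_i\|F^i\|=O(l^{-1/2})\|F\|\to0.$$
Such $F$ are dense by Step 2.

*Step 4: $\mathcal Q=0$.* Now $M$ and $L=S-M$ both preserve $\mathcal Q$. For $F\in\mathcal Q$, orthogonality of $M^jF$ to constants gives $\int s_0^jF_0\,d\mu=0$ for all $j$, so $F_0=0$. Suppose all elements of $\mathcal Q$ vanish below level $k$. Then
$$0=(LM^jF)_{k-1}=\int s_k^jF_k\,\nu(ds_k)$$
for all $j$, so $F_k=0$. Induction completes the proof. ∎

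Let $\mathbf A_\psi$ be the array of $c^T\Delta\bar a$. Its nonzero components are $F_0=\bar a$ and $G_0=\bar t\bar a^T+\bar a\bar t^T$. It lies in $\mathcal I$ by Lemma S4 applied to $c^TBa$.

**Lemma S6.** *Assume one of the side conditions in Proposition 2.1. If $\mathbf A\in\mathcal I$ satisfies*
$$A_0=0,\qquad G_0=0,\qquad J(s_0)F_0=0,\tag{S5}$$
*then $\|\mathbf A_\psi+\mathbf A\|^2\ge V$.*

*Proof.* If $\mu=0$, then $V=t^T\Omega t$ and the $G_0$ component suffices. Assume $\mu\ne0$.

We first show that (2.4) forces $A=0$. Suppose $A_{k-1}=0$. By (R2), $(s_0-s_1)A_k=-A'_{k-1}$. Square integrability in $s_0$ and (2.4) give $A'_{k-1}=0$. Thus $A_k=0$ except possibly where $s_0=s_1=s$ is a common atom of $\mu$ and $\nu$. At such an atom, (R2) at the next level reads
$$(s_0-s)A_{k+1}(s_0,s,s,\dots)=A_k(s_0,s,\dots)-A_k'(s,s,\dots).$$
The values $s_0\ne s$ force $A_k'(s,s,\dots)=0$ as before. The value $s_0=s$ then gives $A_k(s,s,\dots)=0$.

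So $tA'=0$ under either remaining side condition. By (R4) and (S5), $JF=0$, where multiplication by $s$ acts as $M$.

The entries of $F$ lie in $\mathcal K$. By (R1), the entries of $G^+=(G_1,G_2,\dots)$ lie in the corresponding space with $\mu$ replaced by $\nu$. Lemma S5 gives polynomials $\phi_l\to F$ in $\|\cdot\|_\mu$ and $\Phi_l\to G^+$ in $\|\cdot\|_\nu$. In particular, each $G_k$ is symmetric in its arguments. It is therefore a symmetric matrix, and we may take $\Phi_l$ symmetric.

The map $F\mapsto F'$ in (R2) is bounded and sends each polynomial to itself. Convergence in $\|\cdot\|_\mu$ thus implies convergence in $\|\cdot\|_\nu$, and $\phi_l\to F'$ in the latter norm. By symmetry in the arguments and $G_0=0$, (R3) becomes $JG^++tF'^T=0$.

We now correct the polynomials so that (2.2) holds exactly. Put
$$\tilde\phi_l=\phi_l-J^\#J\phi_l,\qquad E_l=J\Phi_l+t\tilde\phi_l^T,$$
$$\tilde\Phi_l=\Phi_l-J^\#E_l-E_l^TJ^{\#T}+J^\#E_lJ^TJ^{\#T}.$$
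Since $E_lJ^T=J\Phi_lJ^T$ is symmetric, $(\tilde\phi_l,\tilde\Phi_l)$ is admissible. Multiplication by a fixed polynomial is bounded, so $\tilde\phi_l\to F$, $E_l\to0$ and $\tilde\Phi_l\to G^+$. Consequently
$$V\le t^T\Omega t+\|W^{1/2}(\bar a+F)\|_\mu^2+\tfrac12\|W^{1/2}G^+W^{1/2}\|_\nu^2\le\|\mathbf A_\psi+\mathbf A\|^2.\qquad∎$$

### S5 Proof of Proposition 2.1

We may assume $V>0$.

**A nearly least favorable curve.** Consider the curves
$$\Theta_h=e^{h\Psi/\sqrt n}\,(\Theta+h\Delta_0/\sqrt n)\,e^{-h\Psi/\sqrt n}.$$
Here $\Delta_0$ is a finite sum of matrices $xy^T+yx^T$ whose two ends are of the same kind. The matrix $\Psi$ is a finite sum of terms $x(\Gamma z)^T-\Gamma zx^T$ with $x$ immaterial. For bounded $h$ and large $n$, these parameters have envelope dimension $u$ and lie within $O(n^{-1/2})$ of $\Theta$. They are regular with the same limits.

In the setting of Lemma S4, the derivative of $g_n$ in the direction $\Delta_0+\Psi\Theta-\Theta\Psi$ converges to $\langle\sigma,\mathbf A\rangle$, for an array $\sigma$ determined by the curve. These arrays form a linear space $\mathcal S$. The terms of $\Delta_0$ test $A_0$ and $G_0$. A term of $\Psi$ with $x=q(\Sigma)c_0$ contributes $\int q\,z^TJF_0\,d\mu^\circ$. Thus $\mathbf A\perp\mathcal S$ is exactly (S5).

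The orthogonal complement of $\mathcal I\cap\mathcal S^\perp$ in $\mathcal I$ is the closure of $P_{\mathcal I}\mathcal S$, where $P_{\mathcal I}$ denotes projection. By Lemma S6, the projection of $\mathbf A_\psi$ onto this closure has squared norm at least $V$. For each $\epsilon>0$ we can therefore choose a curve with
$$\langle\sigma,\mathbf A_\psi\rangle=1,\qquad \|P_{\mathcal I}\sigma\|^2\le1/V+\epsilon.$$
Along it, $\sqrt n\{\psi(\Theta_h)-\psi(\Theta)\}\to h$.

**Information after averaging over rotations.** Average the density at $\Theta_h$ over Haar measure on $\{O:Oc=c\}$. Call the result $p_h$, and put $\xi_h=\partial_h\log p_h$. Invariant statistics have the same law under $p_h$ as under $\Theta_h$. The score $\xi_h$ is the conditional expectation of the original score given the orbit of the data. It is therefore invariant, $E_h\xi_h^2$ is bounded, and
$$\partial_hE_hT=E_h(T\xi_h)\quad\text{for invariant }T\text{ of finite variance}.\tag{S6}$$

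Take a bounded sequence $h_n$, and a subsequence on which $E_{h_n}\xi_{h_n}^2\to v$. Apply Lemma S4 at $\Theta_{h_n}$ to $T_n=\xi_{h_n}/\sqrt n$. The ends and the direction of the curve at $\Theta_{h_n}$ differ from those at $\Theta$ by $o(1)$ in norm, which is negligible by (S3). Hence (S6) gives
$$v=\langle\sigma,\mathbf A\rangle\le\|P_{\mathcal I}\sigma\|\sqrt v.$$
So $E_h\xi_h^2\le1/V+\epsilon+o(1)$, uniformly for bounded $h$.

**Local asymptotic normality.** By Section S2, choose a statistic (3.2), with deterministic coefficients satisfying the constraints at $\Theta$, whose asymptotic variance is $V'\in[V,V+\epsilon]$. Put $T^*=\sqrt n\{T-\psi(\Theta)\}$. This statistic is invariant.

The bias of $T$ along the curve is $(c-Kw)^TKf+\mathrm{tr}(CK^TK)$. It vanishes at $h=0$, where its derivative is $c_0^T\dot Kf$. This derivative is zero, because $K=\Gamma K_0$ along the curve, while $K_0f=0$ and $c_0^T\Gamma=0$ at $h=0$. The second derivative with respect to $h/\sqrt n$ is bounded.

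Thus $E_hT^*\to h$ and, by (S6), $E_h(T^*\xi_h)\to1$. Lemma S2 gives $\mathrm{var}_h(T^*)\to V'$. Uniformly for bounded $h$,
$$E_h\{\xi_h-(T^*-h)/V\}^2\le\epsilon(1+V^{-2})+o(1).$$

Now let $\epsilon$ decrease to zero slowly with $n$. We can arrange that, for bounded $h$, the left side tends to zero uniformly, the curves eventually lie in $\mathcal N_n$, and $\sqrt n\{\psi(\Theta_h)-\psi(\Theta)\}\to h$. We can also arrange that $T^*\to N(0,V)$ under $p_0$.

Put $\rho_h=\exp\{(hT^*-h^2/2)/V\}$. Then
$$\partial_h(p_h/\rho_h)=\{\xi_h-(T^*-h)/V\}\,p_h/\rho_h.$$
Integrating in $h$ and over $\{|T^*|\le b\}$ gives $\int_{|T^*|\le b}|p_h/\rho_h-p_0|\to0$ for every $b$. Therefore, under $p_0$,
$$\log(p_h/p_0)=hT^*/V-h^2/(2V)+o_p(1).$$

We apply the Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). In a locally asymptotically normal experiment with information $1/V$ and local target $h$, every estimator sequence has $\sup_I\liminf_n\max_{h\in I}(\text{risk at }h)\ge E\ell(\sqrt VZ)$, the supremum being over finite sets $I$. Each $p_h$ is a mixture of distributions in $\mathcal N_n$ that share the same target. This proves the first assertion.

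**Fixed neighborhoods.** If all three side conditions fail, then $\mu\ne0$ and $\nu\ne0$, so $r\to\infty$. Reset $o(r)$ eigenvalues of $\Omega_0$ to an increasingly fine grid in $[\lambda_-,\lambda_+]$. Orient the eigenvectors so that $\mu^\circ$ is replaced in the limit by
$$(1-\epsilon)\mu^\circ+\epsilon\,\mu^\circ(\mathbb R)\,\mathrm{Uniform}[\lambda_-,\lambda_+].$$
The other limits are unchanged, (2.4) now holds, and the new value of (2.3) is at least $(1-\epsilon)V$. For small $\epsilon$, this sequence and its shrinking neighborhoods eventually lie in the given neighborhood. Apply the first assertion and let $\epsilon\to0$. ∎

### S6 Proofs of Propositions 2.2 and 2.3

**Proposition 2.2.** The minimum of $y^TWy$ subject to $J(s)y=\eta a$ is $a^T\eta^T\{J(s)W^{-1}J(s)^T\}^{-1}\eta a$, which is the integrand in (2.5). The minimizer $y(s)$ is continuous. Approximating $y-\bar a$ by polynomials and applying $I-J^\#J$ approximates it uniformly by polynomials $\phi$ with $J\phi=0$. Every such $\phi$ belongs to an admissible pair, by (S2). Thus $V_{\rm em}$ is the value of (2.3) when only the $k=0$ term of the first norm is retained inside the braces. This proves part 1, since $\gamma=0$ means $\nu=0$.

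Admissible pairs form a linear space. Optimizing over scalar multiples, with $0/0=0$, gives
$$V_{\rm um}-V=\sup\frac{(\int\bar a^T\phi\,d\mu)^2}{\|W^{1/2}\phi\|_\mu^2+\frac12\|W^{1/2}\Phi W^{1/2}\|_\nu^2},\qquad V_{\rm um}-V_{\rm em}=\sup\frac{(\int\bar a^T\phi\,d\mu)^2}{\int\phi^TW\phi\,d\mu}.$$
The numerators agree, which proves part 2.

If $\eta$ has rank $p$, the equation $J\phi=0$ bounds $|\phi(s_0)|$ by a constant times $|J_1\phi(s_0)|$ on $[\lambda_-,\lambda_+]$. Its first divided difference gives $J_1\phi(s_0)=J(s_1)\phi[s_0,s_1]$. The $k=1$ term of $\|W^{1/2}\phi\|_\mu^2$ is therefore at least a constant times $\nu(\mathbb R)$ times the $k=0$ term. Since $\nu(\mathbb R)\ge\lambda_-^2\gamma$, part 3 follows. ∎

**Proposition 2.3.** Here $\mu=\omega_0\delta_{\omega_0}$ and $\nu=\gamma\omega_0^2\delta_{\omega_0}$. Let $\oint$ denote the average over the circle $s=\omega_0(1+\sqrt\gamma e^{i\theta})$. Parseval's identity gives $\|f\|_\mu^2=\omega_0\oint|f|^2$. Since $t=0$, we may take $\Phi=0$.

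Regularity makes $\omega_1,\dots,\omega_u$ distinct and the $\eta_j$ nonzero. So $J\phi=0$ means that the last entry $f$ of $\phi$ is a polynomial multiple of $\pi(s)=\prod_{j=1}^u(s-\omega_j)$, and that the other entries are $\eta_jf/(s-\omega_j)$. With $q(s)=\sum_j\eta_j^2\omega_j|s-\omega_j|^{-2}$,
$$1-V/V_{\rm um}=\sup_f\frac{f(\omega_0)^2}{\oint|f|^2(1+q)}.$$
Szegő's theorem states that, for an integrable weight $w\ge0$, the infimum of $\oint|g|^2w$ over polynomials with $g(\omega_0)=1$ is $\exp\oint\log w$ (Grenander and Szegő, 1958, Chapter 3). Apply it with $w=|\pi|^2(1+q)$. Real polynomials suffice because this weight is symmetric under conjugation. Jensen's formula, $\exp\oint\log|s-\omega_j|^2=\max\{(\omega_j-\omega_0)^2,\gamma\omega_0^2\}$, gives the stated expression. ∎
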